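\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Sp}{{\mathbb S}}
\newcommand{\A}{{\mathbf A}}
\newcommand{\LL}{{\mathcal L}_{{\mathbf A},a}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[Theorem]{Remark}

\begin{document}
\title[Sharp regularity for critical potentials]{Sharp angular regularity for
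the time decay of scaling critical electromagnetic Schr\"odinger flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the $L^1\to L^\infty$ decay estimate for Schr\"odinger equations in
$\R^N$ with homogeneous, scaling-critical electromagnetic potentials and a
nonnegative angular operator. We assume $\max\{0,(N-4)/2\}$ angular derivatives
on the electric potential and one more on the magnetic potential. For $N\geq5$
neither exponent can be lowered. In particular, a conjecture of Fanelli, Felli,
Fontelos and Primo is true for $N\leq4$ and false for $N\geq5$.
\end{abstract}

\maketitle

\section{Introduction and statements of the results}

We study the decay in time of solutions to
\begin{equation}\label{prob}
iu_t=\LL u,\qquad
\LL=\left(-i\nabla+\frac{\A(x/|x|)}{|x|}\right)^{\!2}+\frac{a(x/|x|)}{|x|^2},
\qquad x\in\R^N,\quad N\geq2.
\end{equation}
Here $a$ is a bounded real function on $\Sp^{N-1}$ and $\A$ is a real Lipschitz
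vector field on $\Sp^{N-1}$. We always assume that $\A$ is tangent to the
sphere. In the absence of potentials one has
\begin{equation}\label{decay}
\|e^{-it\LL}f\|_{L^p}\leq C|t|^{-N(\frac12-\frac1p)}\|f\|_{L^{p'}}
\end{equation}
for $2\leq p\leq\infty$. The question is for which $\A$ and $a$ this remains
true. Since both potentials scale like the Laplacian, they do not become small
in any range of energies.

Let $\mu_1\leq\mu_2\leq\cdots$ be the eigenvalues of
$L=(-i\nabla_{\Sp^{N-1}}+\A)^2+a$, and let $\{\psi_k\}$ be a corresponding
orthonormal basis of eigenfunctions. We assume
\begin{equation}\label{hardy}
\mu_1>-m^2,\qquad m:=\tfrac{N-2}2,
\end{equation}
we take the Friedrichs extension of $\LL$, and we set
$\beta_k=(m^2+\mu_k)^{1/2}$ and $\alpha_k=m-\beta_k$. The main theorem of
Fanelli, Felli, Fontelos and Primo \cite[Theorem 1.3]{FFFP1} states that, for
$f\in L^2$ and $t>0$,
\begin{equation}\label{rep}
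e^{-it\LL}f(x)=\frac{e^{i|x|^2/4t}}{i(2t)^{N/2}}\int_{\R^N}
K\Big(\frac x{\sqrt{2t}},\frac y{\sqrt{2t}}\Big)e^{i|y|^2/4t}f(y)\,dy.
\end{equation}
The integral is an $L^2$-limit of integrals over balls, and
\begin{equation}\label{kernel}
K(x,y)=(|x||y|)^{-m}\sum_{k\geq1}i^{-\beta_k}J_{\beta_k}(|x||y|)\,
\psi_k\big(\tfrac x{|x|}\big)\overline{\psi_k\big(\tfrac y{|y|}\big)}.
\end{equation}
(The theorem is stated for $\A\in C^1$. Its proof, by separation of variables,
applies equally to Lipschitz fields.) Thus \eqref{decay} with $p=\infty$ is
equivalent to the boundedness of $K$. The theorem gives no global bound on $K$,
and \cite[Remark 1.8]{FFFP1} proposes the following.

\medskip
\noindent{\bf Conjecture.} {\it Let $\A\in C^1$ and $a\in L^\infty$ satisfy
\eqref{hardy}. Then $K$ is bounded if and only if $\mu_1\geq0$.}
\medskip

Two cases were settled in \cite{FFFP1}: the Aharonov--Bohm field, and constant
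$a$ with $\A=0$, $N=3$. The same authors then treated Lipschitz $\A$ and $a$ in
the plane \cite{FFFP2}; see \cite{DGZ} for the related wave operators. For
constant $a$ and $\A=0$ in any dimension we refer to Miao, Su and Zheng
\cite{MSZ} and, for $p=\infty$, to Taira \cite{Ta}.

For variable potentials in dimension $N\geq3$, the strongest results we know are
due to Jia and Zhang, and they concern $C^\infty$ coefficients. These authors
treated cones whose section has conjugate radius larger than $\pi$ in
\cite{JZ1}. They proved angularly localized decay estimates and Strichartz
estimates for \eqref{prob} in \cite{JZ2}. Recently, in \cite{JZ3}, they proved
\eqref{decay} for $\A=0$, $a\in C^\infty$ and $\mu_1\geq0$, and explained how
their argument extends to magnetic potentials. That argument describes the
spectral measure as a Legendre distribution, and does not cover the class in the
Conjecture.

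Regularity is known to matter in this type of problem. Goldberg and Visan
\cite{GV} showed that, for $N\geq4$, the $L^1\to L^\infty$ estimate can fail for
compactly supported potentials of class $C^\sigma$ with $\sigma<(N-3)/2$.
Erdo\u gan and Green \cite{EG} proved that this exponent is the right one for
$N=5,7$. We determine the corresponding threshold for \eqref{prob}, endpoint
included. It is half a derivative lower.

Write $\C^0=L^\infty$, and $\C^\sigma=C^{k,\epsilon}$ if $\sigma=k+\epsilon$
with $k\geq0$ an integer and $0<\epsilon\leq1$. Thus $\C^1$ is the Lipschitz
class. Put
\[
\sigma_N=\max\Big\{0,\frac{N-4}2\Big\}.
\]

\begin{Theorem}[Global bound for the kernel]\label{Main}
Let $N\geq2$, $a\in\C^{\sigma_N}(\Sp^{N-1})$ and
$\A\in\C^{\sigma_N+1}(\Sp^{N-1})$, and assume \eqref{hardy}. Then there is $C>0$
such that
\[
|K(x,y)|\leq C\big(\min\{1,|x||y|\}\big)^{-\alpha_1}
\qquad\text{for all }x,y\in\R^N\setminus\{0\}.
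\]
\end{Theorem}

\begin{Theorem}[Sharpness]\label{Sharp}
Let $N\geq5$. There exist
\begin{itemize}
\item[i)] a pair $(0,a)$, with $a\geq0$ and $a\in\C^\sigma$ for all
$0\leq\sigma<\sigma_N$,
\item[ii)] a pair $(\A,0)$, with $\A\in\C^{\sigma+1}$ for all
$0\leq\sigma<\sigma_N$,
\end{itemize}
for each of which $\mu_1\geq0$ and $K$ is unbounded. For these potentials
\eqref{decay} fails when $p=\infty$.
\end{Theorem}

\begin{Corollary}[Time decay]\label{Cor}
Under the assumptions of Theorem \ref{Main} the following hold.
\begin{itemize}
\item[i)] If $\mu_1\geq0$, then $K$ is bounded and \eqref{decay} holds for
$2\leq p\leq\infty$.
\item[ii)] If $\mu_1<0$, then $K$ is unbounded, and \eqref{decay} holds for a
given $p\geq2$ if and only if $p<N/\alpha_1$.
\end{itemize}
Consequently, the Conjecture is true for $N=2,3,4$ and false for every $N\geq5$.
\end{Corollary}

\begin{remark}
No smallness is assumed. For $N\leq4$ the theorem covers every bounded
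measurable $a$, although in dimension four there are continuous, compactly
supported potentials for which decay fails \cite{GV}. We make no claim of
optimality of the regularity when $N\leq4$. The range $p<N/\alpha_1$ appears
for constant $a$ in \cite{MSZ}, and for smooth cones in \cite{JZ1}.
\end{remark}

\begin{remark}
Several of our tools are borrowed. The passage to the wave equation on the
sphere goes back to Cheeger and Taylor \cite{CT}, and we use it through
Schl\"afli's formula, as in \cite{JZ1,JZ2}. Pointwise bounds for a wave kernel
integrated in time are in the spirit of Beceanu and Goldberg \cite{BG}.
Smoothing coefficients at the square root of the frequency is a device from the
theory of rough wave equations \cite{Sm}. Commuting conformal fields is
Klainerman's method \cite{Kl}. Our counterexamples adapt to the sphere the
potentials of \cite{GV}, which oscillate across ellipsoids.

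The additional idea is to build two parametrices, one from each argument of the
kernel. The conformal fields which fix the first source act mildly on the first
parametrix, while they detect the oscillation of the second away from a set of
rays of codimension $N-1$. This lets us estimate the interaction of the two
errors, with no logarithmic loss, by commuting a single field through the
equation.
\end{remark}

Section \ref{sec:red} reduces Theorem \ref{Main} to an estimate for the wave
equation on the sphere. The parametrices are constructed in Section
\ref{sec:par} and the vector fields are studied in Section \ref{sec:vf}.
Theorem \ref{Main} and Corollary \ref{Cor} are proved in Section
\ref{sec:main}, and Theorem \ref{Sharp} in Section \ref{sec:sharp}. The Appendix
contains the bounds on free waves which we need.

\section{Reduction to the wave equation on the sphere}\label{sec:red}

From now on
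\[
n=N-1=2m+1,\qquad \gamma=\sigma_N+1=\max\{1,m\},\qquad P=(L+m^2)^{1/2},
\]
and $\nabla,\Delta$ refer to $\Sp^n$. Up to the end of the proof of Theorem
\ref{Main}, the constants in $\lesssim$ and $\approx$ depend only on $N$ and on
bounds for $\|\A\|_{\C^\gamma}$ and $\|a\|_{\C^{\gamma-1}}$. We write
$\la x\ra=1+|x|$ and $\hat h(\xi)=\int h(s)e^{-is\xi}ds$. By \eqref{kernel},
\[
K(x,y)=\rho^{-m}F_\rho(P)\big(\tfrac x{|x|},\tfrac y{|y|}\big),\qquad
\rho=|x||y|,\quad F_\rho(\beta)=i^{-\beta}J_\beta(\rho).
\]

The diamagnetic inequality bounds the heat kernel of $L$ by
$e^{t\|a\|_\infty}$ times that of $-\Delta$. Hence
$\sum_{\beta_k\leq\lambda}|\psi_k(\theta)|^2\lesssim\lambda^n$ for
$\lambda\geq1$. By Cauchy--Schwarz and dyadic summation,
\begin{equation}\label{weyl}
|F(\beta)|\leq\la\beta/\lambda\ra^{-n-1}\ \text{ on the spectrum of $P$}
\quad\Longrightarrow\quad\|F(P)\|_{L^1\to L^\infty}\lesssim\lambda^n .
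\end{equation}
The kernel of such an operator is a uniformly convergent series of continuous
functions. Since $|J_\beta(\rho)|\leq(\rho/2)^\beta/\Gamma(\beta+1)$, for every
fixed $\rho_0$ we get
\begin{equation}\label{small}
|K(x,y)|\leq C\rho^{\beta_1-m}=C\rho^{-\alpha_1},\qquad\rho\leq\rho_0 .
\end{equation}
It therefore remains to prove
\begin{equation}\label{goal}
\|F_\rho(P)\|_{L^1\to L^\infty}\lesssim\rho^m,\qquad\rho\geq\rho_0 .
\end{equation}

In proving \eqref{goal} \emph{we may assume that $\A$ and $a$ are smooth}.
Indeed, their mollifications are bounded in $\C^\gamma\times\C^{\gamma-1}$ and
converge in $L^\infty\times L^q$ for all $q<\infty$. The quadratic forms then
converge in norm on $H^1$, so the operators $L$ converge in the norm resolvent
sense. Thus \eqref{hardy} eventually holds, $F_\rho(P)$ converges as an operator
on $L^2$, and \eqref{goal} passes to the limit.

Fix $0\leq\phi_0\in C_c^\infty(0,\frac1{10})$, not identically zero, and let
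$\phi=\phi_0^{(M_0)}$, where $M_0$ is large depending on $N$. Note that
$\hat\phi(\xi)\neq0$ for $0<|\xi|\leq10$. Write
$\phi_\lambda(t)=\lambda\phi(\lambda t)$, and define, by convolution in time,
\[
\E(t)=\one_{t>0}\frac{\sin tP}P,\qquad
\E_\lambda=\phi_\lambda*\phi_\lambda*\E .
\]
Let $\Phi$ be the compactly supported primitive of $\phi*\phi$, and
$\Phi_\lambda(t)=\lambda\Phi(\lambda t)$. Then
\begin{equation}\label{cos}
\lambda\E_\lambda(s)=\big(\Phi_\lambda*\cos(\,\cdot\,P)\big)(s),
\qquad s>1/\lambda .
\end{equation}
For $0<\tau\leq\pi/5$, an \emph{interval of size $\tau$} is either
$I=[\frac\tau2,\frac{9\tau}2]$ or its image under $s\mapsto\pi-s$. We set
\[
I^*=\{s:\dist(s,I)\leq\tau/4\},\qquad\varpi(s)=\la\lambda\dist(s,I)\ra^{-1}.
\]
On $I^*$ we have $\sin s\approx\tau$, and outside $I^*$ we have
$\varpi\lesssim(\lambda\tau)^{-1}$. The notation $\sin d\sim\tau$ means
$C_1^{-1}\tau\leq\sin d\leq C_1\tau$, for a large absolute constant $C_1$.

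\begin{Proposition}\label{wave}
Let $\A,a$ be smooth. Let $\theta,\theta'\in\Sp^n$ be at distance $d$, and set
$\kappa=\pi-d$. There is a positive measure $\mm$ on $\R$, of mass $\lesssim1$
and depending only on $\theta,\theta'$, with the following property. If $I$ has
size $\tau<2\kappa$ and $\lambda\tau\geq C_0$, a large absolute constant, then
\begin{equation}\label{wavebound}
\int_I|\E_\lambda(s)(\theta',\theta)|\,ds\lesssim\lambda^{m-1}\tau^{-m}
\Big(\int\varpi\,d\mm+\Big(\frac\tau\kappa\Big)^{1/2}+\one_{\sin d\sim\tau}\Big).
\end{equation}
\end{Proposition}

If $\tau\geq2\kappa$, then $\sup I\leq d$, and the left side of
\eqref{wavebound} vanishes by finite speed of propagation.

\begin{Lemma}\label{reduction}
Proposition \ref{wave} implies \eqref{goal}.
\end{Lemma}

\begin{proof}
Schl\"afli's formula \cite[\S6.22]{W} for $F_\rho(\beta)=I_\beta(-i\rho)$,
$\beta>0$, reads
\begin{equation}\label{schl}
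F_\rho(\beta)=\frac1\pi\int_0^\pi e^{-i\rho\cos s}\cos\beta s\,ds
-\frac{\sin\pi\beta}\pi\int_0^\infty e^{i\rho\cosh s-\beta s}\,ds .
\end{equation}
Consider the intervals $I$ of sizes $\tau=2^{-j}\pi/5$, $j\geq0$, with
$\rho\tau^2\geq C_0$, and associate $\lambda=\rho\tau$ to each of them. Take a
partition of unity $1=\chi_0+\chi_\pi+\sum_I\chi_I$ on $[0,\pi]$. Here $\chi_I$
is supported in $[\tau,4\tau]$ or its reflection and is smooth at scale $\tau$.
The functions $\chi_0,\chi_\pi$ equal $1$ near $0,\pi$, are supported within
$O(\rho^{-1/2})$ of these points, and are smooth at that scale.

\emph{The end points.} We claim that the part of \eqref{schl} not involving the
$\chi_I$ is $O(\rho^{-1/2}\la\beta/\sqrt\rho\ra^{-n-1})$. By \eqref{weyl}, it
then contributes $O(\rho^m)$. For $\chi_0$, extend evenly and integrate by
parts. The term with $\chi_\pi$ and the last term of \eqref{schl} add up to
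\[
\frac1{2\pi}\sum_\pm\int\chi_\pi(s)e^{-i\rho\cos s}e^{\pm i\beta s}\,ds,
\]
where the path is $[0,\pi]$ followed by $\pi\pm i[0,\infty)$, and $\chi_\pi=1$
off the real axis. For $s=\pi+w$ we have
$|e^{-i\rho\cos s}|=e^{\rho\sin(\Re w)\sinh(\Im w)}$. Replace the vertical ray
by the segment from $\pi$ to $\pi\pm(-1+i)$, followed by a vertical ray. Along
the new path $|e^{\pm i\beta s}|\leq1$, and the $k$-th derivative of
$\chi_\pi e^{-i\rho\cos s}$ has $L^1$ norm $O(\rho^{(k-1)/2})$. This function is
holomorphic near the corners, so integration by parts produces no boundary
terms. The claim follows.

\emph{The intervals.} Let $k_I=\chi_Ie^{-i\rho\cos s}$. Choose a Schwartz
function $\eta$ with $\hat\eta(\xi)\hat\Phi(-\xi)=1$ on $[\frac14,5]$, and put
\[
h_I=\one_I\cdot\big(\lambda\eta(\lambda\,\cdot)*k_I\big),\qquad
e_I=k_I-\Phi_\lambda(-\,\cdot)*h_I .
\]
Then $|h_I|\lesssim1$. On $\supp\chi_I$ we have
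$\rho\sin s\in[\lambda/2,4\lambda]$. By nonstationary phase,
$\hat k_I(\xi)=O(\tau(\lambda\tau)^{-M}\la\xi/\lambda\ra^{-M})$ for
$\xi\notin[\lambda/4,5\lambda]$ and every $M$. Moreover,
$\lambda\eta(\lambda\,\cdot)*k_I$ has $L^1$ norm $O(\tau(\lambda\tau)^{-M})$
outside $I$. Hence
$|\hat e_I(\xi)|\lesssim\tau(\lambda\tau)^{-M}\la\xi/\lambda\ra^{-M}$ for all
$\xi$. Since $\tau\lambda^n=\rho^m(\lambda\tau)^{m+1}$, \eqref{weyl} and
\eqref{cos} give
\[
\Big|\Big(\int k_I(s)\cos(sP)\,ds\Big)(\theta',\theta)\Big|\lesssim
\lambda\int_I|\E_\lambda(s)(\theta',\theta)|\,ds+\frac{\rho^m}{\lambda\tau}.
\]
We insert \eqref{wavebound}, note that $\lambda^m\tau^{-m}=\rho^m$, and sum over
$I$. The sums of $(\lambda\tau)^{-1}=(\rho\tau^2)^{-1}$, of
$(\tau/\kappa)^{1/2}\one_{\tau<2\kappa}$ and of $\one_{\sin d\sim\tau}$ are
bounded. Finally, $\sum_I\varpi(s)\lesssim1$ uniformly in $s$, because $s$ lies
in a bounded number of the sets $I^*$.
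\end{proof}

\section{The parametrices}\label{sec:par}

Fix $\theta,\theta',I,\lambda$ as in Proposition \ref{wave}, and set
\[
\Lambda=(\lambda\kappa)^{1/2},\qquad\text{so that}\quad1\leq\Lambda\leq\lambda/2 .
\]
For $z\in\Sp^n$ let $(r,\omega)$ be polar coordinates about $\theta$, and let
\[
\delta=\pi-r,\qquad R=\sin r+\lambda^{-1},\qquad W=1+\kappa\delta^{-2}.
\]
Primed letters denote the same quantities relative to $\theta'$. The sine of the
distance satisfies the triangle inequality. In particular,
$|\sin r-\sin r'|\leq\sin d\leq\kappa$. Since $|r-r'|\leq d$, we also have
\begin{equation}\label{diamond}
\delta\geq\max\{r',\kappa/2\},\quad\delta'\geq\max\{r,\kappa/2\}
\qquad\text{on }D:=\{r+r'\leq\pi\}.
\end{equation}
The weight $W_0(t)=1+\kappa(\kappa+t)^{-2}$ satisfies
$\|W_0\|_{L^1(0,\pi)}\lesssim1$ and $\|W_0\|_{L^2(0,\pi)}\lesssim\kappa^{-1/2}$.

We write
\[
Q=\partial_t^2+P^2=\Box+b\cdot\nabla+c,\qquad\Box=\partial_t^2-\Delta+m^2,
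\]
where $b=-2i\A\in\C^\gamma$ and
$c=|\A|^2+a-i\operatorname{div}\A\in\C^{\gamma-1}$. The pairing
$\la\cdot,\cdot\ra$ on $\R\times\Sp^n$ is bilinear. The transpose $Q'$ of $Q$ is
obtained by changing the sign of $\A$.

Below, $M$ is an exponent which can be made as large as we wish by increasing
$M_0$. It may decrease by a bounded amount from one line to the next.

\subsection{Smoothing the coefficients}
Mollify in charts at scale $1/\nu$, $\nu\geq1$, using a kernel with enough
vanishing moments. This gives $b_\nu,c_\nu$ such that, for $k\geq0$ and
$\nu'\approx\nu$,
\begin{equation}\label{moll}
\begin{gathered}
|\nabla^kb_\nu|\lesssim\nu^{(k-\gamma)_+},\qquad
|\nabla^kc_\nu|\lesssim\nu^{(k+1-\gamma)_+},\\
|b-b_\nu|+\nu^{-1}|c-c_\nu|\lesssim\nu^{-\gamma},\\
|\nabla^k(b_\nu-b_{\nu'})|+\nu^{-1}|\nabla^k(c_\nu-c_{\nu'})|
\lesssim\nu^{k-\gamma}.
\end{gathered}
\end{equation}
We add to $b_\nu$ the Taylor polynomial of $b-b_\nu$ at $\theta$ of degree
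$\lceil\gamma\rceil-1$, cut off at distance $1/\nu$. The $k$-th derivatives of
this correction are $O(\nu^{k-\gamma})$, so \eqref{moll} is preserved. If
$\gamma>1$, we correct $c_\nu$ in the same way, with $\gamma-1$ in place of
$\gamma$. Taylor's formula then gives
\begin{equation}\label{jet}
|b-b_\nu|\lesssim r^\gamma,\qquad|c-c_\nu|\lesssim r^{\gamma-1}.
\end{equation}

\subsection{Hadamard's construction}
Let $\chi_+^\ell(x)=x_+^\ell/\Gamma(\ell+1)$, continued analytically in $\ell$.
On $\R^{1+n}$ consider the distributions
\[
E_j=2^{-2j-1}\pi^{-m}\chi_+^{j-m}(t^2-r^2),
\]
supported in the forward cone. The flat wave operator maps $E_0$ to the Dirac
mass. For $j\geq1$ it maps $E_j$ to $jE_{j-1}$, and $-2\partial_rE_j=rE_{j-1}$;
see \cite[\S17.4]{H}. Put $U_j=\phi_\lambda*E_j$, which vanishes for $t<r$. The
next lemma is proved in the Appendix.

\begin{Lemma}\label{profile}
Let $0\leq j\leq n$. For $r\geq1/\lambda$, in the variables $x=t-r$ and $r$,
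\begin{equation}\label{far}
|\partial_x^k(r\partial_r)^lU_j|\lesssim
\lambda^k(\lambda/r)^{m-j}\la\lambda x\ra^{-M},\qquad|k|\leq M,\quad0\leq l\leq M .
\end{equation}
Negative $k$ denotes the primitives which vanish for $x<0$. For
$r\leq2/\lambda$, in the variables $t$ and $r$,
\begin{equation}\label{near}
|U_j|+r|\partial_rU_j|\lesssim\lambda^{2m-2j}
\big(\la\lambda t\ra^{-M}+\one_{0\leq\lambda t\leq6}\,(\lambda r)^{1-\gamma-m}\big).
\end{equation}
The last term can be omitted when $j=n$.
\end{Lemma}

Let $H_\Lambda=-\Delta+m^2+b_\Lambda\cdot\nabla+c_\Lambda$. In normal
coordinates $z$ about $\theta$, define for $r<\pi$
\begin{align*}
w_0&=\Big(\frac r{\sin r}\Big)^m
\exp\Big(\frac12\int_0^r(b_\Lambda\cdot\nabla r)(x\omega)\,dx\Big),\\
w_j(z)&=-w_0(z)\int_0^1x^{j-1}\big(w_0^{-1}H_\Lambda w_{j-1}\big)(xz)\,dx .
\end{align*}
These functions solve the transport equations
\[
\big(r\partial_r+j+m(r\cot r-1)-\tfrac r2\,b_\Lambda\cdot\nabla r\big)w_j
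=-H_\Lambda w_{j-1},\qquad w_{-1}=0 .
\]
Hence, as in \cite[\S17.4]{H}, the function $\tilde u=\sum_{j=0}^nw_jU_j$
satisfies
\[
(\partial_t^2+H_\Lambda)\tilde u=\phi_\lambda(t)\boldsymbol\delta_\theta
+(H_\Lambda w_n)U_n\qquad\text{for }r<\pi,
\]
where $\boldsymbol\delta_\theta$ is the Dirac mass at $\theta$.

\begin{Lemma}\label{coeff}
For $k\geq0$ we have
\[
|\nabla^kw_j|\lesssim\delta^{-m-j-k}\Lambda^{k+2j},\qquad
|\nabla^kH_\Lambda w_n|\lesssim\delta^{-m-n-2-k}\Lambda^{k+2n+2-\gamma}.
\]
\end{Lemma}

\begin{proof}
For $q\geq0$, say that $F\in S^{p,q}$ if
$|\nabla^kF|\lesssim\delta^{-p-k}\Lambda^{(k+q-\gamma)_+}$ for all $k$. The
function $k\mapsto(k-\gamma)_+$ is superadditive on $[0,\infty)$. Therefore
$S^{p,q}S^{p',q'}\subset S^{p+p',q+q'}$, and $S^{0,0}$ is stable under
exponentiation. By \eqref{moll}, $H_\Lambda$ maps $S^{p,q}$ to $S^{p+2,q+2}$.

For $j\geq1$, the average $F\mapsto\int_0^1x^{j-1}F(xz)\,dx$ maps $S^{0,0}$ to
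itself, and $S^{p+1,q}$ to $S^{p,q}$ if $p>0$. This is clear for $r\leq1$. For
$r\geq1$, membership in $S^{p,q}$ amounts to the bounds
\[
|(r\partial_r)^l\Omega^kF|\lesssim\delta^{-p-l}\Lambda^{(k+l+q-\gamma)_+},
\]
where $\Omega^k$ is any product of $k$ rotation fields about $\theta$. These
fields and $r\partial_r$ commute with the average. It remains to use
$\pi-xr\geq\delta$ and $\int_0^1(\pi-xr)^{-p-1}dx\lesssim\delta^{-p}$ for $p>0$.

The integral in $w_0$ equals $z\cdot\int_0^1\tilde b(xz)\,dx$, where $\tilde b$
is the one-form of $b_\Lambda$ in normal coordinates. Thus
$w_0^{\pm1}\in S^{\pm m,0}$, and by induction $w_j\in S^{m+j,2j}$.
\end{proof}

Let $\chi$ be a cutoff at scale $\kappa$, equal to $1$ for $\delta\geq\kappa/2$
and to $0$ for $\delta\leq\kappa/4$. Set
\[
u=\chi\tilde u,\qquad f=\chi\,(Q\tilde u-\phi_\lambda\boldsymbol\delta_\theta)
=\chi\big[(b-b_\Lambda)\cdot\nabla\tilde u+(c-c_\Lambda)\tilde u
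+(H_\Lambda w_n)U_n\big].
\]
Let $\zeta$ be a cutoff at scale $1/\lambda$, equal to $0$ for $r\leq1/\lambda$
and to $1$ for $r\geq2/\lambda$. Let $\nu$ run through a finite sequence going
from $\Lambda$ to $\lambda$, with consecutive ratios in $[2,4]$, and denote by
$\nu_-$ the predecessor of $\nu$. We split $f=f^\flat+f^\sharp$, where
$f^\flat=\sum_\nu f_\nu$ and
\[
f_\Lambda=\zeta\chi(H_\Lambda w_n)U_n,\qquad
f_\nu=\zeta\chi\big[(b_\nu-b_{\nu_-})\cdot\nabla+(c_\nu-c_{\nu_-})\big]\tilde u
\quad(\nu>\Lambda).
\]

Let $\B(z)>0$ be a weight. An \emph{outgoing wave of type $(\nu,\B)$} is a sum
of $O(1)$ products $B(z)V(t-r,r)$ of smooth functions, where $B$ is supported in
$\{r\geq1/\lambda,\ \delta\geq\kappa/4\}$, $V(x,r)$ vanishes for $x<0$, and
\begin{align}
|\nabla^kB|&\lesssim\B\,(\lambda/R)^m(\nu/\delta+1/r)^k,&&0\leq k\leq M,
\label{typeB}\\
|\partial_x^k(r\partial_r)^lV|&\lesssim\lambda^k\la\lambda x\ra^{-M},
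&&|k|\leq M,\quad0\leq l\leq M.\notag
\end{align}
We also introduce
\[
\U=(\lambda/R)^m\la\lambda(t-r)\ra^{-M},\qquad
\Theta=1+\one_{\lambda t\leq6}\,(\lambda r)^{-m}.
\]

\begin{Lemma}\label{errors}
\begin{itemize}
\item[i)] The function $\zeta u$ is an outgoing wave of type $(\Lambda,1)$, and
$f_\nu$ is one of type $(\nu,\lambda\nu^{-\gamma}W)$.
\item[ii)] The function $f^\flat$ is an outgoing wave of type
$(\Lambda,\lambda\Lambda^{-\gamma}W)$, provided that \eqref{typeB} is only
required for $k\leq1$.
\item[iii)] $|u|\lesssim\Theta^2\U$ and
$|f^\sharp|\lesssim\lambda^{1-\gamma}\Theta\,\U$.
\end{itemize}
The same statements hold after applying $\lambda\partial_t^{-1}$ once or twice.
\end{Lemma}

\begin{proof}
On $\supp\zeta\chi$ we have $R\approx r\delta$ and
\[
\frac{\Lambda^2}{\lambda\delta}\lesssim1,\qquad
\frac{\Lambda^2}{\delta^2}\leq\lambda W,\qquad
\frac\Lambda\delta+\frac1r\lesssim\lambda .
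\]
By \eqref{far} and Lemma \ref{coeff}, $\zeta u$ and $f_\Lambda$ are of the stated
types, and $\zeta\chi\nabla\tilde u$ is of type $(\Lambda,\lambda)$. Now i)
follows from \eqref{moll}.

For ii), the sum over $\nu>\Lambda$ telescopes. By \eqref{moll}, for $k\leq1$,
\[
|\nabla^k(b_\lambda-b_\Lambda)|+\lambda^{-1}|\nabla^k(c_\lambda-c_\Lambda)|
\lesssim\Lambda^{k-\gamma}.
\]
When $\gamma=k=1$, the bound for $b$ comes from the first line of \eqref{moll}.
In all other cases one sums the third line.

For $r\geq2/\lambda$, the bound on $u$ follows from i), and
$f^\sharp=\chi[(b-b_\lambda)\cdot\nabla+c-c_\lambda]\tilde u$ is
$O(\lambda^{1-\gamma}\U)$. For $r\leq2/\lambda$, we use \eqref{near}. It gives
the bound on $u$, because $\gamma-1\leq m$. It remains to bound $(1-\zeta)f$. By
\eqref{jet} and $\Lambda^2\lesssim\lambda$,
\[
|f|\lesssim r^{\gamma-1}(|\tilde u|+r|\nabla\tilde u|)+\lambda^{1-n}\U
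\lesssim\lambda^{1-\gamma}\Theta\,\U .
\]
Finally, applying $\lambda\partial_t^{-1}$ just replaces $\phi$ by its
primitive.
\end{proof}

\subsection{The basic identity}
Let $h$ be measurable with $|h|\leq\one_I$. Carry out the same construction for
$Q'$ about $\theta'$, obtaining $u'$ and $f'$, and define
\[
v(t,z)=\int h(s)u'(s-t,z)\,ds,\qquad g(t,z)=\int h(s)f'(s-t,z)\,ds .
\]
Correspondingly $g=g^\flat+g^\sharp$. This operation turns outgoing waves about
$\theta'$ into \emph{incoming waves} of the same type. By this we mean sums of
$O(1)$ products $B(z)V(t+r',r')$, where $B$ satisfies the primed version of
\eqref{typeB} and of the support condition, and
\begin{equation}\label{typeV}
|\partial_s^k(r'\partial_{r'})^lV(s,r')|\lesssim\lambda^{k-1}\varpi(s)^M,
\qquad|k|\leq M,\quad0\leq l\leq M .
\end{equation}
Here $V$ and its primitives vanish for $s>\sup I$. Thus Lemma \ref{errors} holds
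for $v$ and $g$, with $\zeta,W,\U,\Theta$ replaced by $\zeta'$, $W'$ and
\[
\V=\lambda^{-1}(\lambda/R')^m\varpi(t+r')^M,\qquad
\Theta'=1+\one_{\lambda\dist(t,I)\leq6}\,(\lambda r')^{-m}.
\]

Let $G$ be the forward solution operator of $Q$, and let
$\tilde h(t)=\int h(s)\phi_\lambda(s-t)\,ds$. We claim that
\begin{equation}\label{identity}
\int h(s)\E_\lambda(s)(\theta',\theta)\,ds
=\int\tilde h(t)u(t,\theta')\,dt-\la f,v\ra+\la Gf,g\ra .
\end{equation}
The left side is $\int\tilde h(t)u_*(t,\theta')\,dt$, where
$u_*=G(\phi_\lambda\boldsymbol\delta_\theta)$. The functions $u-u_*$ and $v$ are
supported in $\{t\geq r\}$ and $\{t+r'\leq\sup I\}$, respectively. By
\eqref{diamond}, and since $\sup I<\pi$, both $\chi$ and $\chi'$ equal $1$ near
the compact intersection of these cones. There we have
\[
Q(u-u_*)=f,\qquad Q'v=\tilde h\,\boldsymbol\delta_{\theta'}+g,\qquad u-u_*=Gf,
\]
the last equality by finite speed of propagation. The distributions $u-u_*$ and
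$v$ are smooth in time. By elliptic regularity, they are singular at most on the
disjoint segments $\supp\phi_\lambda\times\{\theta\}$ and
$\supp\tilde h\times\{\theta'\}$. Hence
$\la u-u_*,Q'v\ra=\la Q(u-u_*),v\ra$, which is \eqref{identity}.

\section{Conformal vector fields}\label{sec:vf}

Choose coordinates in $\R^{n+1}$ in which $\theta$ is the last basis vector. Let
$X_1,X_2,\dots$ be the vector fields
\[
\Omega_{ij}=z_i\partial_j-z_j\partial_i\quad(1\leq i<j\leq n),\qquad
S=\sin t\cos r\,\partial_t+\cos t\sin r\,\partial_r .
\]
They are smooth on $\R\times\Sp^n$. We denote by $X^k$ any product of $k$ of
them, and upper bounds involving $X^k$ are summed over all such products. The
rotations commute with $\Box$. A direct computation, using
$\nabla^2\cos r=-(\cos r)\,\mathrm{Id}$, gives
\begin{equation}\label{comm}
[\Box,S+m\cos t\cos r]=2\cos t\cos r\,\Box .
\end{equation}
The spatial components of the fields vanish at $\pm\theta$, and so do all their
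derivatives along the fields. Therefore
\begin{equation}\label{spatial}
|X^kB|\lesssim\sum_{l=1}^k(\sin r)^l|\nabla^lB|\qquad\text{if $B=B(z)$ and $k\geq1$}.
\end{equation}
Moreover, $S(t-r)=\sin(t-r)$. It follows that an outgoing wave $F$ of type
$(\nu,\B)$ satisfies
\begin{equation}\label{Xout}
|X^kF|\lesssim\nu^k\B\,\U .
\end{equation}

Mixed norms are taken over $[0,\pi]\times\Sp^n$, with the time norm outside.

\begin{Lemma}\label{energy}
Let $\NN=\Lambda^{-\gamma}\lambda^{m-1/2}$. Then $Gf=y^\flat+y^\sharp$, where
$y^\flat$ is smooth, both terms vanish for $t<0$, and
\[
\|y^\flat\|_{L^\infty L^2}+\Lambda^{-1}\|Xy^\flat\|_{L^\infty L^2}
+\frac\lambda\Lambda\|y^\sharp\|_{L^\infty L^2}\lesssim\NN .
\]
\end{Lemma}

\begin{proof}
We have $\|\Theta\,\U(t)\|_{L^2}\lesssim\lambda^{m-1/2}$, and
$W\lesssim W_0(\pi-t)$ on $\supp f$. By Lemma \ref{errors} and \eqref{Xout}, for
$k=1,2$,
\[
\|\partial_t^{-k}f^\flat\|_{L^1L^2}\lesssim\lambda^{1-k}\NN,\quad
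\|X\partial_t^{-1}f^\flat\|_{L^1L^2}\lesssim\Lambda\NN,\quad
\|\partial_t^{-1}f^\sharp\|_{L^1L^2}\lesssim\frac\Lambda\lambda\NN .
\]
Let $Q_\lambda=\Box+b_\lambda\cdot\nabla+c_\lambda$, and put
$\|y\|_E=\|y\|_{L^\infty L^2}+\|\nabla_{t,z}y\|_{L^\infty L^2}$. For $y$
vanishing when $t<0$, the energy inequality gives
$\|y\|_E\lesssim\|Q_\lambda y\|_{L^1L^2}$, and likewise for $Q$. Only the
boundedness of the coefficients is used here.

Let $y^\flat$ be the forward solution of $Q_\lambda y^\flat=f^\flat$, and let
$y_k=\partial_t^{-k}y^\flat$. The coefficients do not depend on time, so
$\|y_k\|_E\lesssim\lambda^{1-k}\NN$ for $k=1,2$. In particular,
\[
\|y^\flat\|_{L^\infty L^2}\lesssim\NN,\qquad
\|y_1\|_{L^\infty L^2}\lesssim\NN/\lambda .
\]
Let $\tilde X$ be a rotation or $S+m\cos t\cos r$. From \eqref{comm},
$|\nabla b_\lambda|\lesssim1$ and $|\nabla c_\lambda|\lesssim\lambda$ we get
\[
|[Q_\lambda,\tilde X]y_1|\lesssim|Q_\lambda y_1|+|\nabla_{t,z}y_1|+\lambda|y_1| .
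\]
Hence $\|Xy_1\|_E\lesssim\Lambda\NN$. This bounds
$Xy^\flat=\partial_tXy_1+[X,\partial_t]y_1$. Finally,
\[
Q\,\partial_t^{-1}y^\sharp=\partial_t^{-1}f^\sharp
-(b-b_\lambda)\cdot\nabla y_1-(c-c_\lambda)y_1 .
\]
The last two terms are $O(\NN/\lambda)$ in $L^1L^2$, and the energy inequality
bounds $y^\sharp$.
\end{proof}

In the rest of this section $n\geq3$. We examine how the fields act on the phase
$s=t+r'$ of the incoming waves. Write $z=\cos r'\,\theta'+\sin r'\,\omega'$ with
$\omega'\perp\theta'$, and set $p_i=X_is$. Since
$\nabla r'=-\sin r'\,\theta'+\cos r'\,\omega'$, we find
\begin{equation}\label{p}
\Omega_{ij}s=\theta'_i\omega'_j-\theta'_j\omega'_i,\qquad
Ss=\sin s\cos d-(\theta\cdot\omega')\cos s .
\end{equation}
Thus $p=(p_i)$ depends only on $(s,\omega')$. Let $\vartheta'$ be the angle at
$\theta'$ between the directions of $z$ and $\theta$, so that
$\theta\cdot\omega'=\sin d\cos\vartheta'$. Let
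$z_*=\cos s\,\theta'+\sin s\,\omega'$. Then \eqref{p} gives
\begin{equation}\label{psize}
\sum_{i<j}(\Omega_{ij}s)^2=\sin^2d\,\sin^2\vartheta',\qquad
|p|=\sin\dist(\theta,z_*).
\end{equation}
Define
\[
Y(s,\omega')=1+\one_{s\in I^*}\frac{\tau+\sin d}{|p|},\qquad
\Gamma_\nu=\min\Big\{1,\ \frac{\nu Y}{\lambda\tau}+\frac{Y^2}{\lambda r'}\Big\}.
\]

\begin{Lemma}\label{Y}
If $\sin d\sim\tau$, then $Y\lesssim1/\sin\vartheta'$. Otherwise $Y\lesssim1$.
In both cases
\[
\int_\R\int_{\Sp^{n-1}}Y^{5/2}\varpi(s)^2\,d\omega'\,ds\lesssim\tau .
\]
\end{Lemma}

\begin{proof}
By \eqref{psize}, $|p|\geq\sin d\sin\vartheta'$. For $s\in I^*$ we also have
$|\sin s-\sin d|\leq|p|\leq\sin s+\sin d$. This proves the pointwise bounds. For
the integral we need only consider $s\in I^*$ and $\sin d\sim\tau$. Then
$ds\,d\omega'\approx\tau^{1-n}dz_*$, and $z_*$ lies within $O(\tau)$ of
$\pm\theta$. Since $n>5/2$, the integral is
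$\lesssim\tau^{1-n}\int_0^{C\tau}(\tau/x)^{5/2}x^{n-1}dx\lesssim\tau$.
\end{proof}

\begin{Lemma}\label{parts}
Let $1\leq k\leq n$ and $\Lambda\leq\nu\leq\lambda$. Let $\Psi$ be an incoming
wave of type $(\nu,\B)$, where \eqref{typeB} is only required up to order $k$.
If $F$ is smooth and vanishes for $t<0$, then
\[
|\la F,\Psi\ra|\lesssim\sum_{l=0}^k\nu^{-l}\iint|X^lF|\,\B\,\V\,\Gamma_\nu^k\,dz\,dt .
\]
The integral is over
$\{r'\geq1/\lambda,\ \delta'\geq\kappa/4,\ t+r'\leq\sup I\}$.
\end{Lemma}

\begin{proof}
We may assume that $\Psi=B(z)V(s,r')$. On the region of integration put
\[
Z=1+\frac{\sin d}{r'},\quad
\varepsilon^2=\frac{\nu^2}{\lambda^2}+\frac{\sin^2d}{\lambda r'},\quad
q^2=|p|^2+\varepsilon^2,\quad
\Xi=\nu+Z+\frac{\lambda\varepsilon^2}q .
\]
Since $\sin d\leq\kappa\leq\nu^2/\lambda$, we have
$Z\sin d\leq\lambda\varepsilon^2$. We say that a function \emph{has size}
$\mathsf s$ if its derivatives $X^l$ are $O(\mathsf s\,\Xi^l)$ for all the orders
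$l\geq0$ needed below.

\emph{Sizes of the coefficients.} On our region,
$\sin r\leq\sin r'+\sin d\lesssim\min\{\delta',Z\sin r'\}$. By \eqref{spatial},
$B$ has size $\B(\lambda/R')^m$, and
\[
|X^lr'|\lesssim r'Z^l,\qquad|X^l\omega'|\lesssim Z^l .
\]
By \eqref{p}, all derivatives of $p$ with respect to $(s,\omega')$ are bounded,
and those involving $\omega'$ are $O(\sin d)$. Since $X_is=p_i$, the chain rule
and induction give
\[
|X^lp|\lesssim(|p|+Z\sin d)Z^{l-1}\lesssim q\,\Xi^l,\qquad l\geq1 .
\]
Consequently $p_i/q^2$, $\varepsilon^2/q^2$ and $X_ir'/r'$ have sizes $1/q$,
$\varepsilon^2/q^2$ and $Z$, respectively.

\emph{Integration by parts.} The function $V_1=\lambda\partial_s^{-1}V$
satisfies \eqref{typeV}, and
\[
V=\frac{\varepsilon^2}{q^2}V+\sum_i\frac{p_i}{\lambda q^2}
\Big(X_iV_1-\frac{X_ir'}{r'}\,r'\partial_{r'}V_1\Big).
\]
Insert this into $\la F,BV\ra$ and integrate $X_i$ by parts. We obtain a sum of
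terms $\la\nu^{-l}X^lF,\tilde B\tilde V\ra$ with $l\leq1$. Here $\tilde V$
satisfies \eqref{typeV}, and the size of $\tilde B=\tilde B(t,z)$ is that of $B$
multiplied by $\Xi/(\lambda q)$. After $k$ such steps we have the asserted
estimate, with $\Xi/(\lambda q)$ in place of $\Gamma_\nu$.

\emph{The gain.} We have $\nu/\lambda\leq q$ and
$2\sin d/q\leq1+\sin^2d/q^2$. Therefore
\[
\frac\Xi{\lambda q}\lesssim\frac\nu{\lambda q}
+\frac1{\lambda r'}\Big(1+\frac{\sin^2d}{q^2}\Big)\lesssim1 .
\]
For $s\in I^*$ this gives $\Xi/(\lambda q)\lesssim\Gamma_\nu$, since $q\geq|p|$.
For $s\notin I^*$ we have
$\varpi(s)\lesssim(\lambda\tau)^{-1}\leq\Gamma_\nu$, and we use $k$ of the
factors $\varpi$ contained in $\V$.
\end{proof}

\section{Proof of Theorem \ref{Main}}\label{sec:main}

By \eqref{small} and Lemma \ref{reduction}, it suffices to prove Proposition
\ref{wave}. By duality, we must bound the three terms in \eqref{identity} by the
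right side of \eqref{wavebound}. Write $\T=\lambda^{m-1}\tau^{-m}$.

\subsection{The explicit term}
Distinguishing the cases $d\in I^*$ and $d\notin I^*$, we see that
$\varpi(d)/(\sin d+\lambda^{-1})\lesssim1/\tau$. The function $\tilde h$ is
bounded and supported within $1/\lambda$ of $I$, where $\Theta=1$. Hence
\begin{equation}\label{first}
\Big|\int\tilde h(t)u(t,\theta')\,dt\Big|\lesssim
\frac1\lambda\Big(\frac\lambda{\sin d+\lambda^{-1}}\Big)^m\varpi(d)^M
\lesssim\T\varpi(d).
\end{equation}

\subsection{The term $\la Gf,g\ra$}
Set $\NN'=\Lambda^{-\gamma}\lambda^m\tau^{1/2}$. We have
$\|\Theta'\V(t)\|_{L^2}\lesssim\lambda^{m-1}\tau^{1/2}$. On $\supp g$ we have
$\delta'\geq\max\{t,\kappa/4\}$, so that $W'\lesssim W_0(t)$ for $t\geq0$. Thus
\begin{equation}\label{g}
\|g^\flat\|_{L^1L^2}\lesssim\NN',\qquad
\|g^\sharp\|_{L^1L^2}\lesssim\frac\Lambda\lambda\NN',\qquad
\NN\NN'=\T\,\frac{(\lambda\tau)^{m+1/2}}{(\lambda\kappa)^\gamma}.
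\end{equation}
If $n\leq2$, Lemma \ref{energy} already gives
$|\la Gf,g\ra|\lesssim\NN\NN'\lesssim\T\tau/\kappa$.

Let $n\geq3$, so that $\gamma=m\geq1$. The terms containing $y^\sharp$ or
$g^\sharp$ are $O(\NN\NN'\Lambda/\lambda)$. For the remaining one, Lemma
\ref{parts} with $k=1$ and $\nu=\Lambda$, together with Lemma \ref{energy},
gives
\[
|\la y^\flat,g^\flat\ra|\lesssim\NN\lambda\Lambda^{-\gamma}
\big\|W_0(t)\one_{\lambda r'\geq1}\V\,\Gamma_\Lambda\big\|_{L^1L^2}.
\]
We use
\[
\Gamma_\Lambda\leq\frac{\Lambda Y}{\lambda\tau}
+\Big(\frac{Y^2}{\lambda r'}\Big)^{5/8},\qquad
\V^2dz\leq\lambda^{2m-2}\varpi(t+r')^2\,dr'\,d\omega' .
\]
By Lemma \ref{Y} at fixed $t$, the first summand contributes
$O(\lambda^{m-1}\tau^{1/2}\Lambda/(\lambda\tau))$ to the norm. For the second we
use Cauchy--Schwarz in $t$, and then Lemma \ref{Y} at fixed $r'$. Its
contribution is
\[
\lesssim\kappa^{-1/2}\lambda^{m-1}
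\Big(\tau\int_{1/\lambda}^\infty(\lambda r')^{-5/4}dr'\Big)^{1/2}
\approx\frac{\lambda^{m-1}\tau^{1/2}}\Lambda .
\]
This obeys the same bound, because
$1/\Lambda=\Lambda/(\lambda\kappa)\lesssim\Lambda/(\lambda\tau)$. By \eqref{g},
\[
|\la Gf,g\ra|\lesssim\NN\NN'\frac\Lambda{\lambda\tau}
=\T\Big(\frac\tau\kappa\Big)^{m-1/2}.
\]
In every dimension we have therefore proved
\begin{equation}\label{third}
|\la Gf,g\ra|\lesssim\T(\tau/\kappa)^{1/2}.
\end{equation}

\subsection{The term $\la f,v\ra$}
We write
\begin{equation}\label{split}
\la f,v\ra=\sum_\nu\la f_\nu,\zeta'v\ra+\la f^\sharp,\zeta'v\ra
+\la f,(1-\zeta')v\ra .
\end{equation}
The last term, and the part $r\leq2/\lambda$ of the middle term, involve only
the balls of radius $2/\lambda$ about $\theta'$ and $\theta$. At each time one
of $\Theta,\Theta'$ equals $1$, so the integrands are
$O(\lambda\kappa^{-1}(\Theta+\Theta'^2)\U\V)$. The integral of
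$\Theta+\Theta'^2$ over either ball is $O(\lambda^{-n})$. On either ball we have
$r+r'=d+O(1/\lambda)$ and $RR'\approx\lambda^{-1}(\sin d+\lambda^{-1})$, and at
fixed time $\U,\V$ are constant up to bounded factors. These contributions are
thus
\[
\lesssim\frac1{\lambda\kappa}\cdot\frac1\lambda
\Big(\frac\lambda{\sin d+\lambda^{-1}}\Big)^m\varpi(d)^M\lesssim\T\varpi(d).
\]

Put $Y_*=1/\sin\vartheta'$ if $n\geq3$ and $\sin d\sim\tau$, and $Y_*=1$
otherwise. We claim that the rest of \eqref{split} is
\begin{equation}\label{rest}
\lesssim\lambda(\lambda\tau)^{-m}\int_D\int_\R
W\,\U\,\V\,Y_*^m\Big(1+\frac\tau{r'}\Big)^m\,dt\,dz .
\end{equation}
For $f^\sharp$ this follows from $\lambda^{-\gamma}\lesssim(\lambda\tau)^{-m}$.
For the $f_\nu$ with $n\leq2$, it follows from
$\sum_\nu\nu^{-1}\lesssim\Lambda^{-1}\lesssim(\lambda\tau)^{-m}$. If $n\geq3$,
we apply Lemma \ref{parts} with $k=n$, $F=f_\nu$ and $\Psi=\zeta'v$, and we use
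\eqref{Xout}. This bounds $|\la f_\nu,\zeta'v\ra|$ by a constant times
$\lambda\nu^{-m}\int_D\int_\R W\U\V\,\Gamma_\nu^n\,dt\,dz$. Since $n>m>0$,
summation of geometric series gives
\[
\sum_\nu\nu^{-m}\Gamma_\nu^n\lesssim\Big(\frac Y{\lambda\tau}\Big)^m
+\Lambda^{-m}\Big(\frac{Y^2}{\lambda r'}\Big)^{m/2}
\lesssim\Big(\frac Y{\lambda\tau}\Big)^m\Big(1+\frac\tau{r'}\Big)^m .
\]
As $Y\lesssim Y_*$ by Lemma \ref{Y}, the claim follows.

After integration in $t$, the quantity \eqref{rest} is
\[
\lesssim\T\int_DW(RR')^{-m}\Big(1+\frac\tau{r'}\Big)^mY_*^m\,\varpi(r+r')^M\,dz .
\]
If $r'\geq\tau/8$, the factor $1+\tau/r'$ is bounded. If $r'\leq\tau/8$, then
$\varpi(r+r')\,\tau/R\lesssim1$: either $r+r'\in I^*$ and $\sin r\gtrsim\tau$,
or $\varpi(r+r')\lesssim(\lambda\tau)^{-1}$. Hence \eqref{rest} is
\begin{equation}\label{rest2}
\lesssim\T\int Y_*^m\,\varpi(r+r')\,d\mm_0,\qquad
d\mm_0=\one_DW\big[(\sin r\sin r')^{-m}+(\sin r')^{-2m}\big]dz .
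\end{equation}
The measure $\mm_0$ depends only on $\theta$ and $\theta'$.

To study it, let $d\mm_1=\one_DW\,dr\,d\omega$ and
$d\mm_2=\one_DW\,dr'\,d\omega'$. By Cauchy--Schwarz, for every Borel set $O$,
\[
\mm_0(O)\leq\big(\mm_1(O)\mm_2(O)\big)^{1/2}+\mm_2(O).
\]
By \eqref{diamond}, both $W\lesssim W_0(\delta)$ and $W\lesssim W_0(r')$ hold on
$D$. So all three measures have mass $\lesssim1$.

Now suppose that $n\geq3$ and $\sin d\sim\tau$, and let
$O_\epsilon=\{\sin\vartheta'\leq\epsilon\}$ for $0<\epsilon<1$. Clearly
$\mm_2(O_\epsilon)\lesssim\epsilon^{2m}$. Let $\vartheta$ be the angle at
$\theta$ between the directions of $z$ and $\theta'$. On $D\cap O_\epsilon$, the
law of sines and \eqref{diamond} give
\[
\sin\vartheta=\frac{\sin r'}{\sin r}\sin\vartheta'
\leq\Big(1+\frac{\sin d}{\sin r}\Big)\epsilon\lesssim\frac\epsilon r .
\]
Thus either $r\leq\sqrt\epsilon$ or $\sin\vartheta\lesssim\sqrt\epsilon$, and
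$\mm_1(O_\epsilon)\lesssim\sqrt\epsilon$. It follows that
$\mm_0(O_\epsilon)\lesssim\epsilon^{m+1/4}$, and hence
$\int Y_*^m\,d\mm_0\lesssim1$.

Let $\mm$ be the image of $\mm_0$ under the map $r+r'$, plus the unit mass at
$d$. From \eqref{rest2} we conclude that
\[
|\la f,v\ra|\lesssim\T\Big(\int\varpi\,d\mm+\one_{\sin d\sim\tau}\Big).
\]
Together with \eqref{first} and \eqref{third}, this proves Proposition
\ref{wave}, and with it Theorem \ref{Main}.\qed

\begin{proof}[Proof of Corollary \ref{Cor}]
By scaling and taking adjoints, we may assume $t=1/2$. If $\mu_1\geq0$, then
$\alpha_1\leq0$ and $K$ is bounded. Part i) follows from \eqref{rep} by
interpolation with the conservation of the $L^2$ norm.

Let $\mu_1<0$, so that $0<\alpha_1<m$. Take
$f=e^{-i|y|^2/2}f_0(|y|)\psi_1(y/|y|)$, with $0\leq f_0\in C_c^\infty(0,\infty)$
not identically zero. By \eqref{rep}, the solution is asymptotic at the origin
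to a nonzero multiple of $|x|^{-\alpha_1}\psi_1$. So it is not in $L^p$ for
$p\geq N/\alpha_1$, and $K$ is unbounded.

Conversely, remove from \eqref{kernel} the finitely many terms with
$\alpha_k>0$. What remains is bounded, by the proof of \eqref{small} for
$\rho\leq1$ and by Theorem \ref{Main} for $\rho\geq1$. It also defines a bounded
operator on $L^2$, and hence satisfies \eqref{decay} for all $p\geq2$.

Since the $\psi_k$ are bounded, each removed term reduces to a radial operator
with kernel $\rho^{-m}J_{\beta_k}(\rho)$. By Young's inequality on the
multiplicative group $(0,\infty)$, it maps $L^{p'}$ to $L^p$ whenever
$\rho^{N/p-m}J_{\beta_k}(\rho)\in L^{p/2}(d\rho/\rho)$. This holds for
$\alpha_1<N/p<m+\frac12$. Interpolation with $p=2$ completes ii).

The last assertion follows from Theorem \ref{Sharp} and the fact that
$\sigma_N=0$ for $N\leq4$.
\end{proof}

\section{Proof of Theorem \ref{Sharp}}\label{sec:sharp}

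Here $N\geq5$, so that $\sigma_N=m-1>0$. All electric potentials in this section
are nonnegative, and therefore $\mu_1\geq0$. Fix
$\eta\in C_c^\infty(\frac\pi3,\frac{2\pi}3)$ equal to $1$ near $\pi/2$, and set
\[
h(s)=e^{-i\rho\cos s}\eta(s),\qquad T_\rho[\A,a]=\int h(s)\E_\rho(s)\,ds .
\]

\begin{Lemma}\label{necessary}
If $K$ is bounded, then $\|T_\rho[\A,a]\|_{L^1\to L^\infty}=O(\rho^{m-1})$ as
$\rho\to\infty$.
\end{Lemma}

\begin{proof}
Define $F_\rho$ for all real $\rho$ by \eqref{schl}. Then
$F_{-\rho}=\overline{F_\rho}$, so
$\|F_\rho(P)\|_{L^1\to L^\infty}\leq C|\rho|^m$ for all $\rho$. By \eqref{cos},
\[
\rho T_\rho=\int e^{-i\rho\cos s}\eta^\rho(s)\cos(sP)\,ds,\qquad
\eta^\rho(s)=e^{i\rho\cos s}\int\Phi(x)h(s+x/\rho)\,dx .
\]
For large $\rho$ the functions $\eta^\rho$ form a bounded set in
$C_c^\infty(0,\pi)$. Write $\eta^\rho(s)=\hat k_\rho(\cos s)$, where
$\hat k_\rho$ is supported in $(-1,1)$ and $k_\rho$ is bounded in the Schwartz
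class. Since $\hat k_\rho(-\cosh s)=0$, formula \eqref{schl} yields
\[
\rho T_\rho=\pi\int_\R k_\rho(x)F_{\rho+x}(P)\,dx .
\]
The right side has norm $O(\rho^m)$.
\end{proof}

Fix $\theta,\theta'$ at distance $\pi/3$, and a point $z_0$ where $r=r'=\pi/4$.
This point is not on the great circle through $\theta$ and $\theta'$, so
$\nabla(r\pm r')\neq0$ at $z_0$. Let $\Psi=\cos(r+r')$. Given a smooth function
$\xi\geq0$ supported near $z_0$, with $\xi(z_0)>0$, define
\[
a_\rho=\rho^{1-m}\,\xi\,\big(1+\cos(\rho\Psi)\big),\qquad
\A_\rho=\rho^{-m}\,\xi\cos(\rho\Psi)\,\nabla(r-r').
\]
As $\rho\to\infty$, we have $a_\rho\to0$ in $\C^\sigma$ and $\A_\rho\to0$ in
$\C^{\sigma+1}$, for every $0\leq\sigma<\sigma_N$.

\begin{Lemma}\label{born}
Let $\A$ and $a\geq0$ be smooth. If the support of $\xi$ is small enough, there
are $c_1,c_2>0$ such that, for every $B>0$, as $\rho\to\infty$,
\begin{align*}
\rho^{1-m}\big|T_\rho[\A,a+Ba_\rho](\theta',\theta)\big|&\to c_1B,\\
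\rho^{1-m}\big|T_\rho[\A+B\A_\rho,a](\theta',\theta)\big|&\to c_2B .
\end{align*}
\end{Lemma}

\begin{proof}
Constants may now depend on $\A,a,\xi,B$, but not on $\rho$. Take $\lambda=\rho$
and $\tau=\pi/5$. Construct $u,v$ as in Section \ref{sec:par}, using the smooth
\emph{unperturbed} coefficients in place of $b_\Lambda,c_\Lambda$. Then the
$w_j$ do not depend on $\rho$. Identity \eqref{identity} holds for the perturbed
operator $\tilde L$, with
\[
f=(\tilde L-L)u+\chi\,\big((L+m^2)w_n\big)U_n
\]
and the analogous $g$.

The first term of \eqref{identity} is $O(\rho^{m-M})$, because
$d\notin\supp\eta$. The operator $\tilde L-L$ is supported near $z_0$. Its
coefficients of order one are $O(\rho^{-m})$, and those of order zero are
$O(\rho^{1-m})$. Hence $|\partial_t^{-1}f|\lesssim\rho^{-m}\U$ and
$|g|\lesssim\rho^{1-m}\V$. The energy inequality holds uniformly in $\rho$, and
gives
\[
|\la Gf,g\ra|\lesssim\|\partial_t^{-1}f\|_{L^1L^2}\|g\|_{L^1L^2}
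\lesssim\rho^{-1/2}.
\]
Since $U_n=O(\rho^{m-n})$ and $\|v\|_{L^1L^1}\lesssim\rho^{m-1}$, the second
summand of $f$ contributes $O(\rho^{-2})$ to $\la f,v\ra$. Thus
\begin{equation}\label{born1}
T_\rho(\theta',\theta)=-\la(\tilde L-L)u,v\ra+o(1).
\end{equation}

Let $\phi_*=\phi*\chi_+^{-m}$. Then
$|\hat\phi_*(x)|=|x|^{m-1}|\hat\phi(x)|\neq0$ for $0<|x|\leq10$. By
\eqref{leading} in the Appendix and \eqref{far}, near $z_0$ we have
\[
u=\rho^mk_1(z)\phi_*(\rho(t-r))+O\big(\rho^{m-1}\la\rho(t-r)\ra^{-M}\big),
\]
with $k_1$ smooth and nonvanishing. The same holds for $u'$, with $r'$ in place
of $r$ and a function $k_2$. Moreover,
$h(s+x/\rho)=h(s)e^{ix\sin s}+O(\la x\ra^2/\rho)$. Therefore, near $z_0$,
\begin{equation}\label{uv}
\int uv\,dt=\rho^{2m-2}\big(k\,e^{-i\rho\Psi}+O(\rho^{-1})\big),\qquad
k=k_1k_2\,\hat\phi_*\big(-\sin(r+r')\big)^2 .
\end{equation}
The function $k$ is smooth and nonzero near $z_0$, and does not depend on $\xi$,
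$B$ or $\rho$. Since $\nabla\Psi\neq0$ there, the Riemann--Lebesgue lemma gives,
in the electric case,
\[
\rho^{1-m}\la(\tilde L-L)u,v\ra\to\frac B2\int\xi k\,dz .
\]

In the magnetic case, an integration by parts on the sphere gives
\[
\la(\tilde L-L)u,v\ra=-iB\iint\A_\rho\cdot(v\nabla u-u\nabla v)\,dt\,dz
+O(\rho^{m-2}).
\]
Near $z_0$ we have $\nabla u=-u_t\nabla r+O(\U)$ and
$\nabla v=v_t\nabla r'+O(\V)$. Also, $v_t$ is obtained from $v$ by replacing $h$
with $h'=i\rho(\sin s)h+O(1)$. As in \eqref{uv},
\begin{align*}
\int(v\nabla u-u\nabla v)\,dt&=\nabla(r-r')\int uv_t\,dt+O(\rho^{2m-2})\\
&=i\rho^{2m-1}\sin(r+r')\,k\,e^{-i\rho\Psi}\,\nabla(r-r')+O(\rho^{2m-2}).
\end{align*}
Hence
\[
\rho^{1-m}\la(\tilde L-L)u,v\ra\to
\frac B2\int\xi k\sin(r+r')\,|\nabla(r-r')|^2\,dz .
\]
Both limits are nonzero if $\supp\xi$ is small enough. The lemma now follows
from \eqref{born1}.
\end{proof}

We can now construct the potentials. If the coefficients converge uniformly,
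then $L$ converges in the norm resolvent sense, and for fixed $\rho$ the
operator $T_\rho$ converges on $L^2$. So
$\|T_\rho[\A,a]\|_{L^1\to L^\infty}$ is lower semicontinuous with respect to
uniform convergence of $(\A,a)$.

Choose exponents $0<s_j\uparrow\sigma_N$, and start from $a^{(0)}=0$. Given a
smooth $a^{(j-1)}\geq0$, apply Lemma \ref{born}. Choose $B$ with $c_1B>j$, and
then a large $\rho_j\geq j$, and set $a^{(j)}=a^{(j-1)}+Ba_{\rho_j}$. We obtain
\begin{equation}\label{large}
\|T_{\rho_j}[0,a^{(j)}]\|_{L^1\to L^\infty}>j\rho_j^{m-1}.
\end{equation}
By semicontinuity, \eqref{large} persists for all nonnegative potentials within
some uniform distance $\epsilon_j>0$ of $a^{(j)}$. When choosing $\rho_j$, we
also require
\[
\|a^{(j)}-a^{(j-1)}\|_{\C^{s_j}}\leq2^{-j}\min\{1,\epsilon_1,\dots,\epsilon_{j-1}\}.
\]
Then $a^{(j)}$ converges, in every $\C^\sigma$ with $\sigma<\sigma_N$, to a
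function $a\geq0$ with $\|a-a^{(j)}\|_\infty<\epsilon_j$ for all $j$. Thus
\eqref{large} holds with $a$ in place of $a^{(j)}$, for every $j$. By Lemma
\ref{necessary}, $K$ is unbounded. This proves i).

The same induction, with $a=0$, the increments $B\A_{\rho_j}$ and the norms of
$\C^{s_j+1}$, proves ii). Since $\sigma_N>0$, the resulting field is of class
$C^1$. In both cases $K$ is continuous for $x,y\neq0$, so by \eqref{rep} the
estimate \eqref{decay} fails for $p=\infty$.\qed

\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{equation}{0}

\begin{proof}[Proof of Lemma \ref{profile}]
Put $\ell=j-m$. Since $E_j$ is homogeneous of degree $2\ell$, we may assume
$\lambda=1$. For $r>0$ and $x=t-r$ we have, up to a constant factor,
\begin{equation}\label{U}
U_j=\int\phi(x-y)\,\chi_+^\ell(y)\,(y+2r)^\ell\,dy .
\end{equation}

Let $r\geq1$. The $k$-th derivative in $y$ of $(r\partial_r)^l(y+2r)^\ell$ is
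$O((|y|+r)^{\ell-k})$ for $y\geq-1$. For $0\leq x\leq2$, formula \eqref{U} pairs
a distribution of finite order with a test function whose derivatives are
$O(r^\ell)$. For $x\geq2$, we integrate by parts $M_0$ times and get the bound
\[
x^{\ell-M_0}(x+r)^\ell\lesssim r^\ell x^{2|\ell|-M_0}.
\]
Derivatives and primitives in $x$ only change $M_0$. This proves \eqref{far}.

Let $r\leq2$. For $t\geq5$, $E_j$ is smooth, and the $k$-th time derivatives of
$E_j$ and $\partial_rE_j$ are $O(t^{2\ell-k})$. Integration by parts gives
\eqref{near} for $t\geq6$. For $t\leq6$, split \eqref{U} with a smooth cutoff at
$y\approx r$. By scaling, the part $y\lesssim r$ is $O(r^{2\ell+1})$. The other
part is $O(\int_r^7y^{2\ell}dy)$. The same bounds hold for $r\partial_rU_j$.
They are $O(1)$ if $\ell\geq0$. In general they are $O(r^{2-n})$ if $n\geq3$,
$O(\log(7/r))$ if $n=2$, and $O(1)$ if $n=1$. Each of these is
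$O(r^{1-\gamma-m})$, which proves \eqref{near}.
\end{proof}

Finally, let $r$ stay in a compact subset of $(0,\pi)$, and do not rescale. In
\eqref{U} with $\phi_\lambda$ in place of $\phi$ and $\ell=-m$, write
$(y+2r)^{-m}$ as $(2r)^{-m}$ plus $y$ times a smooth function. Since
$y\chi_+^\ell=(\ell+1)\chi_+^{\ell+1}$, the argument for \eqref{far} applies to
the second part and gains a factor $1/\lambda$. For bounded $t$ we obtain
\begin{equation}\label{leading}
U_0=\tfrac12(2\pi r)^{-m}\lambda^m\,(\phi*\chi_+^{-m})(\lambda(t-r))
+O\big(\lambda^{m-1}\la\lambda(t-r)\ra^{-M}\big).
\end{equation}

\end{document}
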